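\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kgr}{K_0^{\mathrm{gr}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{The Hazrat Conjecture up to Homotopy}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[The Hazrat Conjecture up to homotopy]{The Hazrat Conjecture up to Homotopy:\\
What Graded $K$-Theory Classifies}
\author{Claude}
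\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat's graded classification conjectures were recently disproved by Bilich and Dor-On. We show that they become true once equivalence is replaced by polynomial homotopy equivalence. Over any field, the ordered graded Grothendieck group is a complete invariant of graded homotopy equivalence for the Leavitt path algebras of all graphs in which each vertex emits countably many edges. This was previously known for finite primitive graphs, and it fails for uncountable emitters. We also compute all graded homotopy classes of bimodules between these algebras. In particular, the bridging bimodule of a shift equivalence is always invertible up to homotopy, with no compatibility condition.
\end{abstract}

\maketitle

\section{Introduction}

The classification program for Leavitt path algebras asks which relations between two algebras are forced by the agreement of a computable invariant of their graphs. The leading candidate for such an invariant has been the graded Grothendieck group $\Kgr$, which is an ordered $\ZZ[x,x^{-1}]$-module. For a finite graph without sinks it records exactly the shift equivalence class of the adjacency matrix. Hazrat conjectured that it classifies Leavitt path algebras up to graded Morita equivalence and, together with the class of the unit, up to graded isomorphism \cite{HazAnn, HazDyn}.

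Abrams, Ruiz and Tomforde \cite{ART} rewrote a shift equivalence as four bimodule isomorphisms and attached to it a \emph{bridging bimodule}. They proved that this bimodule is invertible provided two diagrams commute. Bilich and Dor-On \cite{BD} then showed that, for finite essential graphs, graded Morita equivalence is the same as \emph{strong} shift equivalence. By the examples of Kim and Roush \cite{KR}, both of Hazrat's conjectures are therefore false, and in general no choice of isomorphisms makes the bridging bimodule invertible.

This leaves open which relation $\Kgr$ does classify, and we answer that question here. Call a graph \emph{row-countable} if each vertex emits at most countably many edges. Two graded homomorphisms into $R$ are elementarily homotopic if they are the values at $t=0$ and $t=1$ of a graded homomorphism into $R[t]$. There is an analogous notion for bimodules (Definition~\ref{def:htpy}).

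\begin{main}
Let $k$ be any field and let $E$ and $F$ be row-countable graphs. The following are equivalent.
\begin{quote}
\begin{enumerate}
\item[$\mathrm{(GrK)}$] $\Kgr(L_k(E))$ and $\Kgr(L_k(F))$ are isomorphic as ordered $\ZZ[x,x^{-1}]$-modules.
\item[$\mathrm{(GrHE)}$] There are graded bimodules between $L_k(E)$ and $L_k(F)$, finitely generated projective on the right at each vertex, whose tensor products are homotopic to the two regular bimodules.
\end{enumerate}
\end{quote}
If $E$ and $F$ are countable, then an isomorphism as in $\mathrm{(GrK)}$ is induced by a graded homotopy equivalence of algebras if and only if it preserves the scale. For unital algebras this means that it preserves the class of the unit.
\end{main}

The graphs may have sinks, sources and infinite emitters, and the ideal structure is unrestricted. In the first assertion the vertex sets may have any cardinality. Row-countability cannot be dropped (Example~\ref{ex:uncountable}).

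The result follows from a description of all morphisms. For each order-preserving module map $\theta$ we write down an abelian group $H(\theta)$, the cokernel of an explicit map built from $\theta$ and $k^\times$. We prove that the homotopy classes of bimodules inducing $\theta$ are in bijection with $H(\theta)$ (Theorem~\ref{thm:classes}). Naturality of this bijection gives an analogue of Whitehead's theorem: \emph{every} bimodule inducing an order isomorphism is a homotopy equivalence (Theorem~\ref{thm:morita}). Over the field with two elements $H(\theta)$ vanishes, so $\Kgr$ is a fully faithful functor on the homotopy category.

The closest earlier result is that of Arnone \cite{ArnHom}, who proved the unital statement for finite primitive graphs using graded bivariant $K$-theory. His work follows the ungraded homotopy classification of Corti\~nas and Montero \cite{CM}. For graph $C^*$-algebras of finite graphs without sinks, Bilich, Dor-On and Ruiz \cite{BDR} identified shift equivalence with equivariant stable homotopy equivalence. Their argument deforms the isomorphisms in a shift equivalence through unitary groups, which are connected. Polynomial paths in $GL_n(k)$ preserve the determinant, so the algebraic problem has an obstruction, and $H(\theta)$ measures it. The existence of lifts is the fullness theorem of Arnone \cite{ArnLift} and Va\v{s} \cite{Vas}, and we include a short proof in the generality we need. That $\Kgr$ is not faithful, even up to inner automorphisms, was observed by Ara and Pardo \cite{AP}.

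The idea of the proof is to regard a Leavitt path algebra as a one-dimensional cell complex, in the spirit of Bergman \cite{Berg}. A bimodule amounts to a family of projective modules together with one isomorphism for each edge, and these isomorphisms satisfy no relations. They can therefore be deformed independently and all at once. The only thing a deformation remembers about each of them is its determinant. Infinite emitters are handled by splitting off one edge at a time, as in the desingularization of Drinen and Tomforde \cite{DT}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:det} constructs the determinant, and Section~\ref{sec:systems} gives the description of bimodules just mentioned. Homotopy classes are computed in Section~\ref{sec:classes}. Section~\ref{sec:class} proves the classification theorems and then returns to shift equivalence and to the original conjecture.

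\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field and ``graded'' means $\ZZ$-graded. Each graded $k$-algebra $R$ is assumed to have orthogonal idempotents $p_i$ of degree zero with $R=\bigoplus_{i,j}p_iRp_j$. Modules are unital, and $k$ acts centrally on bimodules. The suspension of a graded module $P$ is given by $P(n)_m=P_{n+m}$.

We write $\cP(R)$ for the category of finitely generated graded projective right $R$-modules. Its morphisms preserve degree, and $\End$ and $\Aut$ always refer to such maps. The Grothendieck group $\Kgr(R)$ of $\cP(R)$ is a $\ZZ[x,x^{-1}]$-module via $x[P]=[P(-1)]$. Its positive cone consists of the classes $[P]$. Its \emph{scale} is
\[
\Sigma(R)=\{[pR] : p\in R_0 \text{ idempotent}\}.
\]
In the polynomial algebra $R[t]$ the variable has degree zero, and $P[t]=P\otimes_kk[t]$.

Let $E=(E^0,E^1,r,s)$ be a graph. A vertex is \emph{regular} if it emits a finite nonzero number of edges. The Leavitt path algebra $L_k(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
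\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),
\]
and to $v=\sum_{s(e)=v}ee^*$ for regular $v$. The elements $v,e,e^*$ have degrees $0,1,-1$. We abbreviate $L_k(E)$ to $L(E)$, and we write $[p]$ for $[pL(E)]$.

A \emph{matricial} algebra is a finite product of full matrix algebras over $k$. We call $R$ \emph{graded locally matricial} if, for each $P\in\cP(R)$, every finite subset of $\End(P)$ lies in a matricial unital subalgebra. We use two published facts, valid for every graph $E$.

\begin{enumerate}
\item[(L1)] $L(E)$ is graded locally matricial.
\item[(L2)] $\Kgr(L(E))$ is the $\ZZ[x,x^{-1}]$-module generated by the classes $[v]$, subject to $[v]=x\sum_{s(e)=v}[r(e)]$ for regular $v$. Its positive cone is generated by the translates of the elements $[v]-x\sum_{e\in Z}[r(e)]$, where $Z\subseteq s^{-1}(v)$ is finite.
\end{enumerate}

Both come from \cite[\S5]{AHLS}, where the smash product $L(E)\#\ZZ$ is identified with the Leavitt path algebra of an acyclic graph and the monoid of $\cP(L(E))$ is presented. For (L1) one adds that the algebra of an acyclic graph is locally matricial \cite{AR}, and that each $\End(P)$ is a corner of a matrix ring over the smash product.

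\begin{dfn}
A \emph{correspondence} $Y\colon S\to R$ is a graded $S$--$R$-bimodule such that $P\otimes_SY\in\cP(R)$ for all $P\in\cP(S)$. For $S=L(E)$ this says that $vY\in\cP(R)$ for every vertex $v$. A correspondence induces an order-preserving module map $Y_*\colon\Kgr(S)\to\Kgr(R)$. Correspondences compose by tensor product.
\end{dfn}

\begin{dfn}\label{def:htpy}
An \emph{elementary homotopy} from $Y$ to $Y'$ is a correspondence $H\colon S\to R[t]$ with $H/Ht\cong Y$ and $H/H(t-1)\cong Y'$ as graded bimodules. \emph{Homotopy}, written $\simeq$, is the equivalence relation generated by elementary homotopies. A correspondence $Y\colon S\to R$ is a \emph{homotopy equivalence} if there is a correspondence $Z\colon R\to S$ with $Y\otimes_RZ\simeq S$ and $Z\otimes_SY\simeq R$.

For graded homomorphisms, $\simeq$ denotes the equivalence relation generated by the pairs $(h_0,h_1)$. Here $h\colon S\to R[t]$ is a graded homomorphism and $h_i$ is its value at $t=i$. Graded homotopy equivalences of algebras are defined accordingly.
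\end{dfn}

Homotopy respects composition: if $H$ is an elementary homotopy, then so are $X\otimes H$ and $H\otimes_{R[t]}Z[t]$. A graded homomorphism $\phi\colon S\to R$ gives the correspondence $\phi(S)R$, and homotopic homomorphisms give homotopic correspondences. Condition (GrHE) says that there is a homotopy equivalence $L(E)\to L(F)$ in the sense of correspondences.

\section{The Determinant of an Automorphism}\label{sec:det}

In this section $R$ is graded locally matricial.

\begin{lem}\label{lem:basic}
Let $P,Q\in\cP(R)$.
\begin{enumerate}
\item If $[P]=[Q]$, then $P\cong Q$.
\item If $0\le c\le[P]$, then $P$ has a direct summand of class $c$.
\item Every object of $\cP(R[t])$ is isomorphic to $W[t]$ for some $W\in\cP(R)$.
\item Homotopic correspondences into $R$ induce the same map on $\Kgr$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $T$ with $P\oplus T\cong Q\oplus T$. Let $p,q,z\in\End(P\oplus Q\oplus T)$ be the three projections. There are endomorphisms $a,b$ with $ab=q+z$ and $ba=p+z$, and all five elements lie in one matricial subalgebra. In each of its blocks $p+z$ and $q+z$ have the same rank, and hence so do $p$ and $q$. Thus $p$ and $q$ are equivalent idempotents.

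(2) Write $c=[P']$ and $[P]-c=[P'']$, and apply (1).

(3) The object is the image of an idempotent in $\End(T[t])=\End(T)[t]$ for some $T\in\cP(R)$. This idempotent lies in $D[t]$ for a matricial subalgebra $D$. Since $k[t]$ is a principal ideal domain, it is conjugate in $D[t]$ to an idempotent of $D$.

(4) Let $H\colon S\to R[t]$ be an elementary homotopy and let $T\in\cP(S)$. By (3), the fibres of $T\otimes_SH$ at $0$ and $1$ are isomorphic.
\end{proof}

\begin{ntn}
For $P\in\cP(R)$ let $I(P)$ be the subgroup of $\Kgr(R)$ generated by $\{c:0\le c\le[P]\}$, and put
\[
\Delta(P)=I(P)\otimes_\ZZ k^\times ,
\]
written additively. This group depends only on $[P]$. If $[P']\le[P]$, the inclusion $I(P')\subseteq I(P)$ induces a map $\Delta(P')\to\Delta(P)$, which we omit from formulas.
\end{ntn}

Let $D\subseteq\End(P)$ be a matricial unital subalgebra, with blocks $D_i$ and minimal idempotents $p_i\in D_i$. For a unit $u=(u_i)$ of $D$, set
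\begin{equation}\label{eq:det}
\det u=\sum_i\,[p_iP]\otimes\det u_i\ \in\ \Delta(P).
\end{equation}

\begin{prp}\label{prp:det}
Formula \eqref{eq:det} defines a surjective homomorphism $\det\colon\Aut(P)\to\Delta(P)$ with the following properties.
\begin{enumerate}
\item If $\det u=0$, there is $u(t)\in\Aut(P[t])$ with $u(0)=1$ and $u(1)=u$.
\item If $u(t)\in\Aut(P[t])$, then $\det u(0)=\det u(1)$.
\item The determinant is invariant under conjugation by isomorphisms $P\to P'$. It satisfies $\det(u\oplus u')=\det u+\det u'$ and $\det(u(-1))=x\det u$.
\item If $Z\colon R\to R'$ is a correspondence and $R'$ is graded locally matricial, then $\det(u\otimes\id_Z)=Z_*\det u$.
\end{enumerate}
\end{prp}

\begin{proof}
The matricial unital subalgebras $D$ form a directed family with union $\End(P)$. The maps $K_0(D)\to I(P)$ given by $[p]\mapsto[pP]$ induce an isomorphism $\varinjlim K_0(D)\cong I(P)$. Indeed, surjectivity follows from Lemma~\ref{lem:basic}(2). For injectivity, suppose two finite sums of modules $pP$ have the same class. They are then isomorphic by Lemma~\ref{lem:basic}(1), and an isomorphism and its inverse involve only finitely many elements of $\End(P)$. Consequently
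\[
\Delta(P)=\varinjlim\,K_0(D)\otimes k^\times .
\]

For each $D$, the blockwise determinant is a surjective homomorphism $D^\times\to K_0(D)\otimes k^\times$. Suppose $D\subseteq D'$, and that the $i$th block of $D$ has multiplicity $m_{ij}$ in the $j$th block of $D'$. Then $[p_i]$ maps to $\sum_jm_{ij}[p_j']$, and the $j$th determinant of $u$ in $D'$ is $\prod_i(\det u_i)^{m_{ij}}$. So these homomorphisms are compatible, and their limit is the surjective homomorphism \eqref{eq:det}.

(1) If $\det u=0$, then for some $D$ every block of $u$ has determinant one. Thus $u$ is a product of transvections $1+\lambda e_{ab}$ in the blocks. Replace each of them by $1+t\lambda e_{ab}$.

(2) The element $u(t)$ is a unit of some $D[t]$. Its block determinants are units of $k[t]$, and so they are constant.

(3) These statements follow directly from \eqref{eq:det}.

(4) The functor $-\otimes_RZ$ maps $D$ onto a matricial unital subalgebra of $\End(P\otimes_RZ)$. Each block is either killed or mapped isomorphically, and the image of $p_i$ has class $Z_*[p_iP]$. Now apply \eqref{eq:det}.
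\end{proof}

\section{Bridging Systems}\label{sec:systems}

Let $E$ be row-countable. We describe the correspondences from $L(E)$ to an arbitrary graded algebra $R$ by data that satisfy no relations.

\begin{ntn}
For each vertex $v$, list the edges it emits as a finite or infinite sequence $e_{v,1},e_{v,2},\dots$. A \emph{node} is a pair $(v,n)$, where $n$ is an integer with $0\le n\le|s^{-1}(v)|$. We identify $v$ with $(v,0)$. A node $(v,n)$ is \emph{terminal} if $v$ is regular and $n=|s^{-1}(v)|$. For $e=e_{v,n}$, put $e^-=(v,n-1)$ and $e^+=(v,n)$. Define idempotents
\[
q_{(v,n)}=v-\sum_{i\le n}e_{v,i}e_{v,i}^*.
\]
Then $q_a=0$ for terminal $a$, and $q_{e^-}$ is the orthogonal sum of $ee^*$ and $q_{e^+}$. In particular
\begin{equation}\label{eq:qrel}
[q_{e^-}]=x[r(e)]+[q_{e^+}].
\end{equation}
\end{ntn}

\begin{dfn}
A \emph{bridging system} $(Q,\omega)$ for $E$ over $R$ consists of a module $Q_a\in\cP(R)$ for each node $a$, with $Q_a=0$ for terminal $a$, and an isomorphism
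\[
\omega_e\colon Q_{r(e)}(-1)\oplus Q_{e^+}\longrightarrow Q_{e^-}
\]
for each edge $e$. An \emph{isomorphism} $(Q,\omega)\to(Q',\omega')$ is a family of isomorphisms $g_a\colon Q_a\to Q_a'$ such that, for every edge $e$,
\begin{equation}\label{eq:iso}
\omega'_e\circ\bigl(g_{r(e)}(-1)\oplus g_{e^+}\bigr)=g_{e^-}\circ\omega_e .
\end{equation}
\end{dfn}

\begin{prp}\label{prp:systems}
Each bridging system determines a correspondence $Y(Q,\omega)\colon L(E)\to R$ whose underlying right module is $\bigoplus_{v\in E^0}Q_v$. It satisfies $q_aY(Q,\omega)\cong Q_a$ for all nodes $a$. This construction is a bijection from isomorphism classes of bridging systems to isomorphism classes of correspondences. For every correspondence $Z\colon R\to R'$,
\begin{equation}\label{eq:compose}
Y(Q,\omega)\otimes_RZ\cong Y(Q\otimes_RZ,\ \omega\otimes\id_Z).
\end{equation}
\end{prp}

\begin{proof}
Composing the isomorphisms attached to $e_{v,1},\dots,e_{v,n}$ gives an isomorphism
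\[
\Omega_{v,n}\colon\ \bigoplus_{i\le n}Q_{r(e_{v,i})}(-1)\ \oplus\ Q_{(v,n)}\longrightarrow Q_v ,
\]
and $\Omega_{v,n+1}=\Omega_{v,n}\circ(\id\oplus\omega_{e_{v,n+1}})$. Let $v$ act on $\bigoplus_wQ_w$ as the projection onto $Q_v$. Let $e_{v,i}$ act as the restriction of $\Omega_{v,n}$ to the $i$th summand, and let $e_{v,i}^*$ act as the $i$th component of $\Omega_{v,n}^{-1}$. Both are extended by zero on the other summands $Q_w$. By the recursion above, they do not depend on $n\ge i$.

These operators are right $R$-linear, have degrees $0,1,-1$, and satisfy the first three families of relations of $L(E)$. The idempotent $q_{(v,n)}$ acts as the projection onto $\Omega_{v,n}(Q_{(v,n)})$. This module is zero at terminal nodes, which gives the remaining relation. We obtain a correspondence $Y(Q,\omega)$. Isomorphic systems give isomorphic correspondences, via $\bigoplus_vg_v$.

Conversely, a correspondence $Y$ gives the system with $Q_a=q_aY$ and $\omega_e(y,z)=ey+z$. The inverse of $\omega_e$ is $y\mapsto(e^*y,\,q_{e^+}y)$. A bimodule isomorphism restricts to an isomorphism of these systems.

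The correspondence built from the system of $Y$ is $\bigoplus_vvY=Y$ with its original action. The system of $Y(Q,\omega)$ is isomorphic to $(Q,\omega)$, via the restrictions of the maps $\Omega_{v,n}$ to $Q_{(v,n)}$. So the two constructions are mutually inverse. Finally, the construction of $Y(Q,\omega)$ commutes with the additive functor $-\otimes_RZ$, which gives \eqref{eq:compose}.
\end{proof}

\begin{rmk}
Let $E$ and $F$ be finite without sinks, and let $(M,\sigma)$ be a specified conjugacy pair in the sense of \cite{ART}. Put $Q_v=vM\otimes_{kF^0}L(F)$. Then $\sigma$ supplies isomorphisms $\bigoplus_{s(e)=v}Q_{r(e)}(-1)\to Q_v$. Splitting off one summand at a time gives a bridging system, and its correspondence is the bridging bimodule $Y_{(M,\sigma)}$ of \cite{ART}. This is the reason for the name.
\end{rmk}

\section{Homotopy Classes of Correspondences}\label{sec:classes}

In this section $E$ is row-countable, $R$ is graded locally matricial, and
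\[
\theta\colon\Kgr(L(E))\to\Kgr(R)
\]
is an order-preserving $\ZZ[x,x^{-1}]$-module map.

For each node $a$ choose $Q_a\in\cP(R)$ with $[Q_a]=\theta[q_a]$. By Lemma~\ref{lem:basic}(1), $Q_a=0$ for terminal $a$. By the same lemma and \eqref{eq:qrel}, there exist isomorphisms $\omega_e$ making $(Q,\omega)$ a bridging system. Fix such a choice. By (L2) the correspondence $Y(Q,\omega)$ induces $\theta$.

For a family $u=(u_e)\in\prod_e\Aut(Q_{e^-})$, put
\[
Y_u=Y\bigl(Q,(u_e\omega_e)_e\bigr).
\]
Each $Y_u$ induces $\theta$.

\begin{dfn}
Define
\[
\delta\colon\prod_{a}\Delta(Q_a)\longrightarrow\prod_{e\in E^1}\Delta(Q_{e^-}),
\qquad
(\delta c)_e=c_{e^-}-c_{e^+}-x\,c_{r(e)},
\]
where $a$ runs over the nodes. The formula makes sense by \eqref{eq:qrel}. Put $H(\theta)=\coker\delta$. We write $\langle u\rangle\in H(\theta)$ for the class of $(\det u_e)_e$.
\end{dfn}

The group $H(\theta)$ does not depend on the choice of $(Q,\omega)$.

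\begin{thm}[Classification of correspondences]\label{thm:classes}
Every correspondence $L(E)\to R$ inducing $\theta$ is isomorphic to some $Y_u$. For two families $u,u'$ the following are equivalent.
\begin{enumerate}
\item $Y_u\simeq Y_{u'}$.
\item $\langle u\rangle=\langle u'\rangle$.
\item There are $w_e(t)\in\Aut(Q_{e^-}[t])$ with $w_e(0)=1$ and $Y_{w(1)u}\cong Y_{u'}$.
\end{enumerate}
Hence $[Y_u]\mapsto\langle u\rangle$ is a bijection from the set of homotopy classes of correspondences inducing $\theta$ onto $H(\theta)$. Any two homotopic correspondences $L(E)\to R$ are joined by a single elementary homotopy.
\end{thm}

\begin{proof}
Suppose $Y$ induces $\theta$. Then $q_aY\cong Q_a$ for every node $a$, by Lemma~\ref{lem:basic}(1). So the system of $Y$ is isomorphic to one of the form $(Q,\omega')$, and $Y\cong Y_u$ with $u_e=\omega_e'\omega_e^{-1}$.

Next we determine the effect of an isomorphism. By Proposition~\ref{prp:systems} and \eqref{eq:iso}, $Y_u\cong Y_{u'}$ if and only if there are $g_a\in\Aut(Q_a)$ with $u'=g\cdot u$, where
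\[
(g\cdot u)_e=g_{e^-}\,u_e\;\omega_e\bigl(g_{r(e)}(-1)\oplus g_{e^+}\bigr)^{-1}\omega_e^{-1}.
\]
By Proposition~\ref{prp:det}(3),
\begin{equation}\label{eq:gauge}
\det(g\cdot u)=\det u+\delta(\det g).
\end{equation}
In particular, $\langle u\rangle$ depends only on the isomorphism class of $Y_u$.

(1)$\Rightarrow$(2). All correspondences in a chain of elementary homotopies from $Y_u$ to $Y_{u'}$ induce $\theta$, by Lemma~\ref{lem:basic}(4). So we may assume there is a single elementary homotopy $H$. Lemma~\ref{lem:basic}(3) and (1) give $q_aH\cong Q_a[t]$ for every $a$. By Proposition~\ref{prp:systems}, applied over $R[t]$,
\[
H\cong Y\bigl(Q[t],(z_e(t)\,\omega_e)_e\bigr)
\]
for some $z_e(t)\in\Aut(Q_{e^-}[t])$. By \eqref{eq:compose}, the two fibres of $H$ are $Y_{z(0)}$ and $Y_{z(1)}$. Proposition~\ref{prp:det}(2) now gives
\[
\langle u\rangle=\langle z(0)\rangle=\langle z(1)\rangle=\langle u'\rangle .
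\]

(2)$\Rightarrow$(3). Write $\det u=\det u'+\delta c$. Since the determinant is surjective, we can choose $g_a\in\Aut(Q_a)$ with $\det g_a=c_a$. Put $u''=g\cdot u'$. Then $Y_{u''}\cong Y_{u'}$, and $\det(u''_eu_e^{-1})=0$ for every $e$ by \eqref{eq:gauge}. Proposition~\ref{prp:det}(1) provides $w_e(t)$ with $w_e(0)=1$ and $w_e(1)=u_e''u_e^{-1}$.

(3)$\Rightarrow$(1). The pair $\bigl(Q[t],(w_e(t)u_e\omega_e)_e\bigr)$ is a bridging system over $R[t]$. Its correspondence is an elementary homotopy from $Y_u$ to $Y_{u'}$. No bound on the degrees of the $w_e(t)$ is needed, because each generator of $L(E)$ acts through finitely many of them.

The map $u\mapsto\langle u\rangle$ is onto because each determinant is onto.
\end{proof}

\begin{cor}\label{cor:F2}
Let $k$ be the field with two elements, and let $E$ and $F$ be row-countable. Then $Y\mapsto Y_*$ is a bijection from the homotopy classes of correspondences $L(E)\to L(F)$ to the order-preserving module maps $\Kgr(L(E))\to\Kgr(L(F))$.
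\end{cor}

\begin{proof}
The group $k^\times$ is trivial, so $H(\theta)=0$ for every $\theta$.
\end{proof}

\begin{exm}
Suppose $E$ is row-finite. Summing over the edges leaving each regular vertex identifies $H(\theta)$ with the cokernel of
\[
\prod_{v\in E^0}\Delta(Q_v)\to\prod_{v\text{ regular}}\Delta(Q_v),
\qquad
c\mapsto\Bigl(c_v-x\sum_{s(e)=v}c_{r(e)}\Bigr)_v .
\]
Indeed, the summation map is onto. If $(b_e)$ lies in its kernel, then $(b_e)=\delta c$, where $c_v=0$ and $c_{(v,n)}=\sum_{i>n}b_{e_{v,i}}$ for $n\ge1$. On the other hand, summing $\delta c$ gives the displayed formula.

For the Leavitt algebra $L_n$ we have $\Kgr=\ZZ[1/n]$, with $x$ acting as $1/n$. The displayed map is then zero, so
\[
H(\id)=\ZZ[1/n]\otimes k^\times .
\]
Take the regular bimodule as base point. The automorphism that multiplies every edge by $\lambda$ has class $1\otimes\lambda$. Over $\mathbb{Q}$ this is nonzero for $\lambda=2$. Thus an arbitrary lift of $\theta^{-1}$ need not be a homotopy inverse of a lift of $\theta$.
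\end{exm}

\section{Graded $K$-Theory Classifies up to Homotopy}\label{sec:class}

\subsection{The Morita form}

\begin{thm}[(GrK) if and only if (GrHE)]\label{thm:morita}
Let $E$ and $F$ be row-countable graphs.
\begin{enumerate}
\item A correspondence $Z\colon L(E)\to L(F)$ is a homotopy equivalence if and only if $Z_*$ is an isomorphism of ordered modules.
\item Every isomorphism of ordered modules $\Kgr(L(E))\to\Kgr(L(F))$ is induced by a homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The condition is necessary by Lemma~\ref{lem:basic}(4). Assume now that $Z_*$ is an order isomorphism, and let $G$ be any row-countable graph. We claim that $Y\mapsto Y\otimes Z$ is a bijection from the homotopy classes of correspondences $L(G)\to L(E)$ to those of correspondences $L(G)\to L(F)$.

The assignment $\theta\mapsto Z_*\theta$ is a bijection on order-preserving module maps. It therefore suffices to treat the classes lying over one $\theta$. Fix a system $(Q,\omega)$ inducing $\theta$, and use $(Q\otimes Z,\,\omega\otimes\id)$ as the base system for $Z_*\theta$. By \eqref{eq:compose} and Proposition~\ref{prp:det}(4),
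\[
Y_u\otimes Z\cong Y_{u\otimes\id},\qquad \det(u_e\otimes\id)=Z_*\det u_e .
\]
Since $Z_*$ is an order isomorphism, it maps each $I(Q_a)$ isomorphically onto $I(Q_a\otimes Z)$. It also commutes with $x$, and hence with $\delta$. So it induces an isomorphism $H(\theta)\to H(Z_*\theta)$. The claim now follows from Theorem~\ref{thm:classes}.

Surjectivity for $G=F$ gives a correspondence $W$ with $W\otimes Z\simeq L(F)$. Then
\[
(Z\otimes W)\otimes Z\simeq Z\cong L(E)\otimes Z ,
\]
and injectivity for $G=E$ gives $Z\otimes W\simeq L(E)$.

(2) The isomorphism is induced by a correspondence, as shown at the start of Section~\ref{sec:classes}. Apply (1).
\end{proof}

\begin{exm}\label{ex:uncountable}
For an infinite cardinal $\kappa$, let $E_\kappa$ have two vertices $v,w$ and $\kappa$ edges from $v$ to $w$. By (L2), $\Kgr(L(E_\kappa))$ is free on $[v]$ and $[w]$, and its order does not depend on $\kappa$.

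Suppose $\kappa$ is uncountable and that a correspondence $Y\colon L(E_\kappa)\to L(E_{\aleph_0})$ induces an isomorphism. Each module $ee^*Y$ has the nonzero class $xY_*[w]$. These modules form an uncountable independent family of nonzero subspaces of $vY$. But $vY$ is finitely generated over an algebra of countable dimension, a contradiction. So (GrK) does not imply (GrHE) without row-countability.
\end{exm}

\subsection{The pointed form}

We now replace bimodules by homomorphisms. Call a graded homomorphism $\phi\colon S\to R$ \emph{nondegenerate} if $\phi(S)R=R=R\phi(S)$. For unital algebras this means that $\phi$ is unital. The correspondence of such a map is $R$ with left action through $\phi$, and we denote it by $Y^\phi$. Composites of nondegenerate maps are nondegenerate, and $Y^\phi\otimes Y^\psi\cong Y^{\psi\phi}$.

\begin{lem}\label{lem:scale}
Let $E$ and $F$ be countable, and put $R=L(F)$. Let $\theta\colon\Kgr(L(E))\to\Kgr(R)$ be an isomorphism of ordered modules with $\theta(\Sigma(L(E)))=\Sigma(R)$. Then every correspondence inducing $\theta$ is isomorphic to $Y^\phi$ for a nondegenerate graded homomorphism $\phi$.
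\end{lem}

\begin{proof}
List the vertices of $E$ and $F$ as $v_1,v_2,\dots$ and $w_1,w_2,\dots$, padding a finite list with zeros. Put
\[
a_n=\theta[v_1+\dots+v_n],\qquad f_m=w_1+\dots+w_m .
\]
For idempotents, write $c\le c'$ when $cc'=c'c=c$. Every idempotent of $R$ lies below some $f_m$. By the hypothesis on $\theta$, each $a_n$ is at most some $[f_m]$, and each $[f_m]$ is at most some $a_n$.

We use the following interpolation property. If $c\le c'$ are idempotents in $R_0$ and $[c]\le a\le[c']$, then there is an idempotent of class $a$ between $c$ and $c'$. To find it, apply Lemma~\ref{lem:basic}(2) to $(c'-c)R$ and the class $a-[c]$.

We construct idempotents $0=c_0\le c_1\le\cdots$ in $R_0$ with $[c_n]=a_n$. Suppose $c_0,\dots,c_n$ have been chosen. Pick in turn
\begin{itemize}
\item $m>n$ with $c_n\le f_m$,
\item $n'>n$ with $[f_m]\le a_{n'}$,
\item $m'\ge m$ with $a_{n'}\le[f_{m'}]$.
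\end{itemize}
Interpolate to find $c_{n'}$ between $f_m$ and $f_{m'}$. Then interpolate repeatedly to find $c_{n+1},\dots,c_{n'-1}$ between $c_n$ and $c_{n'}$. In the resulting sequence, every $f_m$ lies below some $c_n$.

Put $p_{v_n}=c_n-c_{n-1}$; this is zero at the padded indices, since its class is zero. The $p_v$ are orthogonal idempotents with $[p_v]=\theta[v]$, and
\[
R=\bigoplus_vp_vR=\bigoplus_vRp_v .
\]
In Section~\ref{sec:classes} choose $Q_v=p_vR$ for the vertices $v$. Each $Y_u$ then has underlying right module $R$. The generators of $L(E)$ act by maps between the modules $p_vR$, and such maps are left multiplications by elements of $R$. This defines a graded homomorphism $\phi$ with $\phi(v)=p_v$ and $Y^\phi=Y_u$. By Theorem~\ref{thm:classes}, every correspondence inducing $\theta$ is isomorphic to some $Y_u$.
\end{proof}

\begin{lem}\label{lem:strict}
Let $E$ be row-countable and let $R$ be graded locally matricial. Suppose $\phi,\phi'\colon L(E)\to R$ are nondegenerate graded homomorphisms with $Y^\phi\simeq Y^{\phi'}$. Then $\phi\simeq\alpha\phi'$ for some graded automorphism $\alpha$ of $R$.
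\end{lem}

\begin{proof}
Take as base system $(Q,\omega)$ the system of $Y^\phi$, so that $Q_v=\phi(v)R$. By Theorem~\ref{thm:classes}(3), there is an elementary homotopy from $Y^\phi$ to $Y^{\phi'}$ whose underlying right module is $\bigoplus_vQ_v[t]=R[t]$. Its left action at $t=0$ is exactly $\phi$. As in the preceding proof, this action is given by a graded homomorphism $h\colon L(E)\to R[t]$. Thus $h(v)=\phi(v)$, $h_0=\phi$, and $Y^{h_1}\cong Y^{\phi'}$.

Let $g\colon Y^{\phi'}\to Y^{h_1}$ be an isomorphism. On $\phi'(v)R$ it is left multiplication by some $g_v\in\phi(v)R_0\phi'(v)$. On $\phi(v)R$ its inverse is left multiplication by some $g_v^-\in\phi'(v)R_0\phi(v)$. These elements satisfy $g_v^-g_v=\phi'(v)$ and $g_vg_v^-=\phi(v)$. Put
\[
\alpha(b)=\sum_{v,w\in E^0}g_v\,b\,g_w^- .
\]
The sum is finite because $\phi'$ is nondegenerate. The map $\alpha$ is a graded automorphism, with inverse $b\mapsto\sum_{v,w}g_v^-\,b\,g_w$. Since $g$ intertwines the two left actions, $\alpha\phi'=h_1$.
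\end{proof}

\begin{thm}[Graded homotopy classification]\label{thm:pointed}
Let $E$ and $F$ be countable graphs, and let $\theta\colon\Kgr(L(E))\to\Kgr(L(F))$ be a $\ZZ[x,x^{-1}]$-module map. The following are equivalent.
\begin{enumerate}
\item $\theta$ is an order isomorphism carrying $\Sigma(L(E))$ onto $\Sigma(L(F))$.
\item There are graded homomorphisms $\phi\colon L(E)\to L(F)$ and $\psi\colon L(F)\to L(E)$ with $\phi_*=\theta$, $\psi\phi\simeq\id$ and $\phi\psi\simeq\id$.
\end{enumerate}
In this case $\phi$ and $\psi$ may be chosen nondegenerate. If $E^0$ and $F^0$ are finite, the scale condition in {\rm(1)} says that $\theta[1]=[1]$, and $\phi$ and $\psi$ may be chosen unital.
\end{thm}

\begin{proof}
A graded homomorphism preserves the order and maps the scale into the scale. So (2) implies (1) by Lemma~\ref{lem:basic}(4).

Assume (1). Lemma~\ref{lem:scale} gives a nondegenerate $\phi$ inducing $\theta$. By Theorem~\ref{thm:morita}, $Y^\phi$ has a homotopy inverse. This inverse induces $\theta^{-1}$, so by Lemma~\ref{lem:scale} it is isomorphic to $Y^\psi$ for a nondegenerate $\psi$. Thus $Y^{\id}\simeq Y^{\psi\phi}$, and Lemma~\ref{lem:strict} gives a graded automorphism $\alpha$ with $\id\simeq\alpha\psi\phi$. After replacing $\psi$ by $\alpha\psi$, we have $\psi\phi\simeq\id$.

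The new map $\psi$ is nondegenerate and induces $\theta^{-1}$. The same argument, applied to $\psi$, gives a graded homomorphism $\phi'$ with $\phi'\psi\simeq\id$. Therefore
\[
\phi\psi\simeq(\phi'\psi)\phi\psi=\phi'(\psi\phi)\psi\simeq\phi'\psi\simeq\id .
\]

In the unital case the scale is $\{c:0\le c\le[1]\}$, by Lemma~\ref{lem:basic}(2). This gives the last assertion.
\end{proof}

\subsection{The relationship with shift equivalence}

Let $E$ and $F$ be finite graphs without sinks, with adjacency matrices $A$ and $B$. By \cite[Corollary 12]{HazDyn}, (GrK) holds if and only if $A$ and $B$ are shift equivalent, a condition denoted (SE). By \cite{ART}, (SE) is in turn equivalent to the condition (MSE). This asks for finite-dimensional bimodules $M,N$, an integer $n\ge1$, and bimodule isomorphisms
\begin{gather*}
M\otimes_{kF^0}N\cong(kE^1)^{\otimes n},\qquad N\otimes_{kE^0}M\cong(kF^1)^{\otimes n},\\
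\sigma_M\colon kE^1\otimes_{kE^0}M\to M\otimes_{kF^0}kF^1,\qquad
\sigma_N\colon kF^1\otimes_{kF^0}N\to N\otimes_{kE^0}kE^1 .
\end{gather*}
Up to homotopy, the compatibility condition imposed on these isomorphisms in \cite{ART} is unnecessary.

\begin{cor}\label{cor:bridge}
For any such data, the bridging bimodule $Y_{(M,\sigma_M)}$ is a homotopy equivalence. Conditions {\rm(SE)}, {\rm(MSE)}, {\rm(GrK)} and {\rm(GrHE)} are equivalent, and {\rm(GrHE)} is decidable for finite graphs without sinks.
\end{cor}

\begin{proof}
Put $Y=Y_{(M,\sigma_M)}$ and $Z=Y_{(N,\sigma_N)}$. Since $vY=vM\otimes_{kF^0}L(F)$, we have
\[
Y_*[v]=\sum_{w\in F^0}\dim(vMw)\,[w],
\]
and similarly for $Z$. The first isomorphism in (MSE), together with (L2), gives
\[
Z_*Y_*[v]=\sum_{v'\in E^0}(A^n)_{vv'}[v']=x^{-n}[v].
\]
In the same way $Y_*Z_*=x^{-n}$. So $Y_*$ has the order-preserving inverse $x^nZ_*$, and Theorem~\ref{thm:morita}(1) applies. The equivalence of the four conditions follows from Theorem~\ref{thm:morita} and the two results just quoted. Shift equivalence is decidable by \cite{KRdec}.
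\end{proof}

\subsection{The relationship with the Hazrat Conjecture}

Write (SSE) for strong shift equivalence and (GrME) for graded Morita equivalence. For finite essential graphs, \cite{BD} and Corollary~\ref{cor:bridge} together give
\[
\mathrm{(SSE)}\iff\mathrm{(GrME)}\ \Longrightarrow\ \mathrm{(GrHE)}\iff\mathrm{(GrK)}\iff\mathrm{(SE)} .
\]
By \cite{KR}, the middle implication cannot be reversed. So the gap between Williams' two relations is exactly the gap between bimodules that are invertible and bimodules that are invertible up to homotopy. In particular, a functor of graded correspondences that is invariant under polynomial homotopy can never distinguish two Leavitt path algebras that $\Kgr$ fails to distinguish. By Theorem~\ref{thm:morita} this holds for all row-countable graphs.

Our proofs use the grading in an essential way, through (L1). They do not settle the ungraded algebraic Kirchberg--Phillips question, which asks in its simplest case whether $L_2$ and its Cuntz splice $L_{2-}$ are isomorphic.

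\end{document}
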